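\documentclass[letterpaper,11pt]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cm}{C^{\otimes m}}
\newcommand{\Neck}{\mathcal{N}}
\newcommand{\Probes}{\mathcal{P}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\Test}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}

\title{\textbf{A Dichotomy Theorem for Testing Tensor Powers of Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
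\maketitle

\begin{abstract}
The $m$-th tensor power of a linear code $C\subseteq\F_q^n$ consists of the functions on $[n]^m$ whose restriction to every axis-parallel line lies in $C$. It has length $N=n^m$, and it is naturally tested by reading a random axis-parallel line or plane. Ben-Sasson and Sudan (RSA'06) showed that $\poly(n,m)$ queries suffice when the relative distance $\delta$ of $C$ is $1-O(1/m)$. Viderman (RSA'15) handled every linear code, at the price of a factor $\delta^{O(m)}$ in the soundness.

We show that an exponential loss is unavoidable, for every test and for all but the trivial codes. Fix a linear code $C$ with no identically zero coordinate. If $C$ has a basis with disjoint supports, then its tensor powers are testable with two queries. Otherwise, every test that rejects words with probability proportional to their distance makes $N^{\Omega(1)}$ queries.

Our construction also shows that the robustness $\delta^{O(m)}$ of the plane test is optimal for every $\delta\le 2/3$, up to the constant in the exponent, and that the multilinearity test of Babai, Fortnow and Lund has inverse polynomial soundness only over fields of size $m^{\Omega(1)}$. The hard words are obtained by embedding the hard-core model on a bipartite expander in the support of a single codeword, and cutting this codeword between the two phases of the model.
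\end{abstract}
\clearpage

\section{Introduction}\label{sec:intro}

Tensoring turns a short linear code into a long one that is defined by short constraints. The multilinearity test behind $\mathsf{MIP}=\mathsf{NEXP}$~\cite{BFL91} and the low individual degree tests of early PCP constructions~\cite{FGLSS96,AS98,PS94} are tests for tensor powers of Reed--Solomon codes. Tensor powers of general codes underlie combinatorial constructions of locally testable codes~\cite{BS06,Mei09,KMRS17}, and their testability has recently been used for computing in the presence of adversarial faults~\cite{ABGNV26,BGV26}.

Let $C\subseteq\F_q^n$ be a linear code of relative distance $\delta$. The code $\Cm$ consists of all $f:[n]^m\to\F_q$ whose restriction to every axis-parallel line belongs to $C$. We write $\dist(f)$ for the relative Hamming distance of $f$ from $\Cm$. A test has \emph{soundness} $\alpha$ if it accepts every codeword and rejects every $f$ with probability at least $\alpha\cdot\dist(f)$. Following~\cite{BS06}, a code is \emph{locally testable with $Q$ queries} if it has a $Q$-query test with soundness $1/2$. (This notion is also called strong local testability.) We study the following question, with $C$ fixed and $m$ growing.

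\begin{center}
\emph{Which codes have locally testable tensor powers?}
\end{center}

The known tests read $f$ on a random axis-parallel line or plane. Such a test is \emph{$\alpha$-robust} if the expected relative distance of what it reads from the local code is at least $\alpha\cdot\dist(f)$. An $\alpha$-robust test has soundness $\alpha$. Ben-Sasson and Sudan~\cite{BS06} obtained a $1/\poly(m)$-robust plane test when $\delta\ge 1-O(1/m)$. Viderman~\cite{Vid15} removed the assumption on $\delta$ and proved robustness $\delta^{O(m)}/\poly(m)$. Chiesa, Manohar and Shinkar~\cite{CMS20} simplified his analysis and saved a factor polynomial in $m$.

The exponential factor enters these proofs through the relative distance $\delta^m$ of $\Cm$: they decode large subcubes, and use the distance to conclude that nearby codewords are equal. Vanishing distance is not in itself an obstacle to testing. If $C$ is the direct sum of two repetition codes of equal length, then $\Cm$ has relative distance $2^{-m}$, and still the line test has soundness $1/m$. This leaves a more specific question.

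\begin{center}
\emph{Is the exponential loss a feature of the tests, or only of their analysis?}
\end{center}

\subsection{Our Results}

We answer both questions. The example of repetition codes turns out to be the only exception.

\subsubsection{A Dichotomy Theorem}

\begin{definition}[Split Code]
A linear code is \emph{split} if it has a basis of codewords with pairwise disjoint supports.
\end{definition}

Up to scaling the coordinates and deleting those that are identically zero, a split code is a direct sum of repetition codes. The smallest code that is not split is the binary parity check code of length three.

\begin{theorem}\label{thm:dichotomy}
Let $C\subseteq\F_q^n$ be a linear code with no identically zero coordinate.
\begin{enumerate}
\item If $C$ is split, then $\Cm$ is locally testable with two queries for every $m$.
\item If $C$ is not split, then there is $c_C>0$ such that, for all large $m$, the code $\Cm$ is not locally testable with $e^{c_Cm}$ queries.
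\end{enumerate}
\end{theorem}

In the second case the query complexity is therefore polynomial in the block length $n^m$. The lower bound allows adaptive queries and two-sided error (see Theorem~\ref{thm:general}).

\subsubsection{Axis-Parallel Tests}

The main step is a bound for the natural tests, with an exponent that depends only polynomially on $n$ and $q$.

\begin{theorem}\label{thm:axis}
There is an absolute constant $c>0$ for which the following holds. Let $C\subseteq\F_q^n$ be a linear code that is not split, let $\gamma=c/(n^9q^2)$, and let $m\ge 1/\gamma$. Then there is a word $f\notin\Cm$ such that, for every $1\le r\le m$, the test that reads a random axis-parallel $r$-dimensional subcube rejects $f$ with probability at most $n^re^{-\gamma m}\cdot\dist(f)$.
\end{theorem}

We derive two consequences in Appendix~\ref{sec:applications}. The first matches Viderman's bound as a function of both $\delta$ and $m$.

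\begin{corollary}\label{cor:delta}
There are absolute constants $c',m'>0$ such that for every $0<\delta\le 2/3$ there is a binary linear code $C$ of relative distance at least $\delta$ with the following property. For all $m\ge m'$, the soundness of the plane test for $\Cm$, and hence its robustness, is at most $\delta^{c'm}$.
\end{corollary}

The second concerns polynomials. The classical analyses of the axis-parallel line test for individual degree $d$ work over fields of size polynomial in $m$ and $d$~\cite{BFL91,FGLSS96,FHS94,PS94}. A polynomial dependence on $m$ is necessary, already for multilinearity.

\begin{corollary}\label{cor:RS}
Let $m$ be large, $q\le m^{1/12}$ and $1\le d\le q-2$. The axis-parallel line test for polynomials of individual degree at most $d$ on $\F_q^m$ has soundness $\exp(-\Omega(m^{1/12}))$.
\end{corollary}

The exponent $1/12$ is not optimized.

\begin{open}
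How large must $q$ be for the multilinearity test on $\F_q^m$ to have soundness $1/\poly(m)$?
\end{open}

Our results concern the ratio between rejection probability and distance, which is the quantity bounded in~\cite{BS06,Vid15,CMS20}. The words we construct are themselves exponentially close to the code, so they leave the case of a constant proximity parameter undecided.

\begin{open}
For a fixed code $C$, do $\poly(m)$ queries suffice to distinguish codewords of $\Cm$ from words at distance at least $0.01$?
\end{open}

\subsection{Technical Contribution: Proof Overview of Theorem~\ref{thm:axis}}

Let $\Psi$ be a codeword of $\Cm$, and join two points of its support if they lie on a common line. Suppose that this graph has a sparse cut. Then the word $f$ that equals $\Psi$ on one side of the cut, and is zero elsewhere, violates few lines. Goldenberg and Karthik~\cite{GK20} use this argument to show that a direct product test must expand on the sets containing any given coordinate. For tensor powers there are two things to prove: that some codeword has a support with an exponentially sparse cut, and that the resulting $f$ is far from \emph{every} codeword, not only from $0$ and $\Psi$.

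To build $\Psi$, we group the coordinates into blocks and place a block on each vertex of a bipartite expander. Since $C$ is not split, a block carries two codewords $w_0,w_1$ whose supports overlap, but only slightly. We regard a vertex as vacant or occupied according to which support its block lies in. We let $\Psi$ be the sum, over the independent sets of the graph, of the tensor product that has $w_1$ on the set and $w_0$ elsewhere. Up to the rare overlaps, the support of $\Psi$ is the configuration space of the hard-core model. This model has one phase that favours the left side and one that favours the right side. We cut between them, along a set $\Neck$ of configurations that we call the neck.

The distance bound is the main difficulty. From a random point of $\Neck$ we change a sparse random set of vertices, once towards each phase, and obtain points $x^+$ and $x^-$. We choose the neck to be the set where the two kinds of moves have the same total weight. By expansion, each move in one direction destroys more of the moves in the opposite direction than it creates. Hence there are few ways back to the neck, and both $x^+$ and $x^-$ are spread over sets exponentially larger than $\Neck$.

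Next, we express the value of an arbitrary codeword at $x^+$ through its values at $x^-$ and at certain zeros of $\Psi$. The word $f$ violates this relation, so every codeword differs from $f$ at one of the points involved. There are exponentially many such points. However, each of the zeros reveals the set of vertices at which it was made to vanish, and those vertices were selected with small probability. We deduce that no fixed point is involved with probability more than $e^{-\Omega(m)}/|\Neck|$. Thus every codeword differs from $f$ in $e^{\Omega(m)}|\Neck|$ places.

\subsection{Related Work}

The closest negative results concern two-fold products. Valiant~\cite{Val05} constructed two codes of constant relative distance for whose product the line test is not robust, and variants were given by Coppersmith and Rudra~\cite{CR05} and by Goldreich and Meir~\cite{GM12}. Those examples use specially designed codes of growing length, and do not address the dependence on $m$. Kalachev~\cite{Kal23} showed that product expansion of three codes is strictly stronger than robust testability. Wild~\cite{Wil22} proved an exponentially small upper bound on the coboundary expansion of complete multipartite complexes with large parts. That bound concerns the dual of a tensor power of a parity check code. We know of no earlier example in which the soundness for tensor powers of a fixed code decays superpolynomially in $m$. The general scarcity of counterexamples in robust testing was recently pointed out by Athamnah et al.~\cite{AHKPSS26}.

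The analyses in~\cite{Vid15,CMS20} go through the test that reads an $(m-1)$-dimensional subcube, which is $\Omega(\delta^m)$-robust by~\cite{CMS20}. We do not claim that this bound is tight. For fixed $C$ it is not, as we observe in Appendix~\ref{sec:positive}.

The bottleneck of the hard-core model on random bipartite graphs is due to Dyer, Frieze and Jerrum~\cite{DFJ02}, who used it to prove slow mixing. The counting in Lemma~\ref{lem:neck} is a large-degree version of their computation. In Section~\ref{sec:general} we hide a word by adding a random codeword to it, as in Ben-Sasson, Harsha and Raskhodnikova~\cite{BHR05}.

\subsection{Organization of the Paper}

Section~\ref{sec:prel} contains notation and two standard claims, and Section~\ref{sec:setting} sets up the tests. We prove Theorem~\ref{thm:axis} in Section~\ref{sec:main}, and the second part of Theorem~\ref{thm:dichotomy} in Section~\ref{sec:general}. The appendices contain the proofs of the two claims, of the corollaries, and of the first part of Theorem~\ref{thm:dichotomy}.

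\section{Preliminaries}\label{sec:prel}

\noindent\textbf{Notations.} Words are functions, and $\supp f$ is the set where $f$ is nonzero. For $Z\subseteq[n]^m$ we write $\mu(Z)=|Z|/n^m$. Lines and subcubes are always axis-parallel. In a graph, $\Gamma(I)$ is the set of neighbors of the vertices of $I$, and $e(A,B)$ is the number of edges between $A$ and $B$. For linear codes $C_1,C_2$, a matrix lies in $C_1\otimes C_2$ if and only if its columns lie in $C_1$ and its rows lie in $C_2$. This space is spanned by the products $c_1\otimes c_2$ of codewords.

\medskip
\noindent\textbf{Minimal Codewords.} A nonzero codeword is \emph{minimal} if every codeword supported inside its support is a multiple of it. By induction on the size of the support, every codeword is a sum of minimal ones. The following standard fact from matroid theory is the only place where we use that $C$ is not split. It is proved in Appendix~\ref{sec:missing}.

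\begin{claim}\label{claim:pair}
If $C$ is not split, then it has non-proportional minimal codewords $u,v$, with supports $U,V$, such that $U\cap V\ne\emptyset$ and every codeword supported in $U\cup V$ lies in the span of $u$ and $v$.
\end{claim}

For such a pair, $U\setminus V$ and $V\setminus U$ are nonempty. Moreover, a nonzero combination of $u$ and $v$ that vanishes at a point of $U\cup V$ is minimal, because the combinations vanishing at that point form a one-dimensional space.

\medskip
\noindent\textbf{Pseudorandom Bipartite Graphs.} We need two properties of random bipartite graphs, also proved in Appendix~\ref{sec:missing}.

\begin{claim}\label{claim:graph}
Let $\eta>0$, let $\Delta$ be large in terms of $\eta$, let $M$ be large in terms of both, and put $K=M/\Delta$. There is a simple bipartite graph with sides $L,R$ of size $M$ and with degrees at most $\Delta$ such that:
\begin{enumerate}
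\item For every subset $A$ of one side with $|A|\le 10K$, the number of vertices on the other side that have no neighbor in $A$ is $(e^{-|A|/K}\pm\eta)M$.
\item For all $A\subseteq L$ and $B\subseteq R$ we have $e(A,B)\ge\Delta|A||B|/M-\eta\Delta M$.
\end{enumerate}
\end{claim}

\section{Tensor Code Testing: The Setting}\label{sec:setting}

The test in Theorem~\ref{thm:axis} is the following. The line test is $\Test_1$ and the plane test is $\Test_2$.

\begin{center}
\fbox{\parbox{0.78\textwidth}{%
\textbf{Test $\Test_r$}:\par
\textbf{Input}: A word $f:[n]^m\to\F_q$.\par
\textbf{Procedure}: Choose $r$ of the $m$ coordinates at random, fix the others to uniformly random values, and read $f$ on the resulting subcube.\par
\textbf{Output}: Accept if and only if the word read belongs to $C^{\otimes r}$.}}
\end{center}

We use one notion for upper bounds on the rejection probability, and another for lower bounds on the distance.

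\begin{definition}[Blocking Set]
A set $Z\subseteq[n]^m$ is a \emph{blocking set} for $f$ if it meets every line on which the restriction of $f$ is not in $C$.
\end{definition}

\begin{claim}\label{claim:blocking}
Let $Z$ be a blocking set for $f$.
\begin{enumerate}
\item $Z$ meets every subcube on which $f$ is not a codeword. In particular, $\Test_r$ rejects $f$ with probability at most $n^r\mu(Z)$.
\item If $y$ is a nonzero codeword of a tensor power of $C$, then $Z\times\supp y$ is a blocking set for $f\otimes y$, and $\dist(f\otimes y)\ge\mu(\supp y)\cdot\dist(f)$.
\end{enumerate}
\end{claim}

\begin{proof}
A subcube on which $f$ is not a codeword contains a violated line, and $\Test_r$ reads each point with probability $n^{r-m}$. For the second item, $f\otimes y$ is a codeword on every line in a new direction. On the copy of $[n]^m$ indexed by a point $p$, it equals $y(p)f$.
\end{proof}

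\begin{definition}[Link]
A set $O\subseteq[n]^s$ \emph{links} two points $p,p'\in[n]^s$ if every codeword of $C^{\otimes s}$ that vanishes on $O$ and at one of $p,p'$ also vanishes at the other.
\end{definition}

\begin{claim}\label{claim:link}
Links have the following properties.
\begin{enumerate}
\item If $O$ links $p,p'$ and $O'$ links $p',p''$, then $O\cup O'$ links $p,p''$.
\item If the restriction of a word $\varphi$ to a line is a minimal codeword of $C$, then the zeros of $\varphi$ on this line link any two other points of the line.
\item If $O_i$ links $p_i,p_i'$ for every $i\in[k]$, then a codeword of $(C^{\otimes s})^{\otimes k}$ that vanishes on $\prod_i(\{p_i'\}\cup O_i)$ vanishes at $(p_1,\dots,p_k)$.
\end{enumerate}
\end{claim}

\begin{proof}
The first item is immediate. In the second, a codeword vanishing on those zeros is a multiple of $\varphi$ on the line. For the third, replace the factors $\{p_i'\}\cup O_i$ by $\{p_i\}$ one at a time.
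\end{proof}

\section{Tensor Code Testing: A Codeword with a Bottleneck}\label{sec:main}

By Claim~\ref{claim:blocking}, the following statement implies Theorem~\ref{thm:axis}.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ for which the following holds. Let $C\subseteq\F_q^n$ be a linear code that is not split, let $\gamma=c/(n^9q^2)$, and let $m\ge1/\gamma$. Then some word $f\notin\Cm$ has a blocking set $Z$ with $\mu(Z)\le e^{-\gamma m}\dist(f)$.
\end{theorem}

\subsection{A Single Block}

We first construct a block that behaves like a biased bit.

\begin{lemma}\label{lem:block}
For every integer $k\ge1$ and every $\tau>0$ there is a constant $A=A(k,\tau)$ such that the following holds for every code $C\subseteq\F_q^n$ that is not split. There are $s\le An$, codewords $w_0,w_1\in C^{\otimes s}$, and disjoint nonempty sets $X_0,X_1,X_*\subseteq[n]^s$ with the properties below, where $w=w_0+w_1$, $\lambda=1/(2^k-1)$ and $\kappa=An^4q$.
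\begin{enumerate}
\item On $X_0$ we have $w_0\neq0=w_1$, and on $X_1$ we have $w_1\ne0=w_0$. Both words vanish outside $X_0\cup X_1\cup X_*$.
\item $|X_1|=\lambda|X_0|$ and $|X_*|\le\tau|X_0|$.
\item For every $p\in X_0$ and $p'\in X_1$ there is a random set $O(p,p')$ of zeros of $w$ that links $p,p'$. When $p,p'$ are uniform and independent, every $o\in[n]^s$ satisfies $\Pr[o\in O(p,p')]\le\kappa/|X_0|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<\sigma\le1/2$ with $2((1+\sigma)^k-1)\le\tau$. Take $u,v$ from Claim~\ref{claim:pair}, and let
\[
\alpha=\frac{|U\cap V|^2}{|U||V|}\in\left[\frac1{n^2},\,1-\frac1n\right].
\]
Let $s_0$ be the least integer with $\alpha^{s_0}\le\sigma$. Then $1\le s_0\le\lceil n\ln(1/\sigma)\rceil$ and $\alpha^{s_0}\ge\sigma/n^2$.

\paragraph{Step 1: An unbiased bit.}
Put $(u_i,v_i)=(u,v)$ for $1\le i\le s_0$, and $(u_i,v_i)=(v,u)$ for $s_0<i\le2s_0$. Let $U_i,V_i$ be their supports, and let $P=\prod_iU_i$ and $P'=\prod_iV_i$. Then $|P|=|P'|$ and $|P\cap P'|=\alpha^{s_0}|P|$. Define
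\[
\varphi_0=\bigotimes_iu_i,\qquad\varphi_1=\xi\cdot\bigotimes_iv_i,\qquad\varphi=\varphi_0+\varphi_1 .
\]
Each point of $P\cap P'$ is a zero of $\varphi$ for exactly one nonzero scalar $\xi$. We may therefore choose $\xi\ne0$ so that the set $H$ of zeros of $\varphi$ in $P\cap P'$ has size at least $\sigma|P|/(n^2q)$. Let $Y_0=P\setminus P'$, $Y_1=P'\setminus P$ and $Y=Y_0\cup Y_1$. Then $|Y_0|=|Y_1|\ge|P|/2$, and $\varphi$ has no zeros in $Y$.

We link two points $p,p'\in Y$ as follows. Pick $z\in H$ uniformly, and let $\ell$ be the line through $z$ in the first direction. On $\ell$, the word $\varphi$ is a combination of $u_1,v_1$ with nonzero coefficients, and it vanishes at $z$. So it is minimal on $\ell$.

Suppose that $p\in Y_0$, the case $p\in Y_1$ being symmetric. We walk from $p$ to $\ell$. If $p_1\in V_1$, we first change $p_1$ to a fixed element of $U_1\setminus V_1$. Then, for $j=2,\dots,2s_0$ in turn, we change the $j$-th coordinate to $z_j$. The walk stays in $Y_0$. Whenever coordinate $j$ is changed, some other coordinate $i$ lies outside $V_i$. Hence $\varphi_1$ vanishes on the line used, and $\varphi$ is a nonzero multiple of $u_j$ on it. We walk from $p'$ to $\ell$ in the same way. Let $O$ be the set of zeros of $\varphi$ on $\ell$ and on the lines of the two walks. By Claim~\ref{claim:link}, $O$ links $p,p'$.

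Now let $p,p'$ be uniform and independent in $Y$, fix a point $o$, and condition on $p\in Y_0$. If the walk from $p$ contributes $o$ at step $j$, then $j$ is the unique index with $o_j\notin U_j$. In addition, $z_i=o_i$ for $1<i<j$, and $p_i=o_i$ for $i>j$. The points $z$ and $p$ are independent, and their densities with respect to the uniform distribution on $P$ are at most $n^2q/\sigma$ and $2$. Since at most two coordinates are unconstrained, this event has probability at most $(2n^2q/\sigma)\cdot n^2/|P|$. The same bound holds given $p\in Y_1$, and for the walk from $p'$. Finally, $\Pr[o\in\ell]\le n/|H|$. In total,
\[
\Pr[o\in O]\le\frac{5n^4q}{\sigma|P|}\le\frac{10n^4q}{\sigma|Y|}.
\]

\paragraph{Step 2: A biased bit.}
Let $s=2ks_0$, and define
\[
w=\varphi^{\otimes k},\qquad w_1=\varphi_1^{\otimes k},\qquad w_0=w-w_1,
\]
\[
X_1=Y_1^k,\qquad X_0=Y^k\setminus X_1,\qquad X_*=(P\cup P')^k\setminus Y^k .
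\]
The first item and the equality $|X_1|=\lambda|X_0|$ follow directly. As $|P\cap P'|\le\sigma|Y|$, we have $|X_*|\le((1+\sigma)^k-1)|Y|^k\le\tau|X_0|$.

To link $p,p'\in Y^k$, change the $k$ components one at a time, and use Step~1 for each of them. The $j$-th change contributes the points $(p'_1,\dots,p'_{j-1},o_j,p_{j+1},\dots,p_k)$, where $o_j$ ranges over the set linking $p_j,p_j'$. These are zeros of $w$. Each of them determines $j$, as the only component on which $\varphi$ vanishes. So for uniform and independent $p,p'\in Y^k$, a fixed point is used with probability at most $10n^4q/(\sigma|Y|^k)$. The event that $p\in X_0$ and $p'\in X_1$ has probability at least $2^{-k-1}$, and conditioning on it gives the third item.
\end{proof}

\subsection{The Construction}

\noindent\textbf{Parameters.} Let $\eta>0$ be a sufficiently small absolute constant. Choose $k$ so large that $\lambda=1/(2^k-1)\le\eta$ and Claim~\ref{claim:graph} applies to $\Delta=500/\lambda$. Choose $0<\tau\le\eta/\Delta$ with $\tau^{\eta/(\Delta(\Delta+1))}\le1/9$. All of these are absolute constants. Apply Lemma~\ref{lem:block}, and set
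\[
t=\min\left\{\eta,\ \frac1{6\kappa},\ \frac1{2(\Delta+1)^2}\right\},\qquad M=\left\lfloor\frac m{2s}\right\rfloor,\qquad K=\frac M\Delta .
\]
Note that $\lambda M=500K$ and $10K\le\eta M$. If the constant $c$ of Theorem~\ref{thm:main} is small, then $m\ge 2s$, and so $t^2K\ge c_1m/(n^9q^2)$ for an absolute constant $c_1>0$ that does not depend on $c$. By decreasing $c$ we may thus assume that
\begin{equation}\label{eq:large}
t^2K\ge\gamma m,\quad\text{and $t^2K$ exceeds any prescribed absolute constant.}
\end{equation}
In the rest of this section, $O(\cdot)$ hides numerical constants that do not depend on $\eta$, $k$ or $\tau$.

\medskip
\noindent\textbf{The Codeword.} Take the graph from Claim~\ref{claim:graph}. We view a point of $[n]^{2sM}$ as a tuple $x=(x_i)_{i\in L\cup R}$ of \emph{letters} $x_i\in[n]^s$. A vertex $i$ is \emph{vacant} in $x$ if $x_i\in X_0$, \emph{occupied} if $x_i\in X_1$, and \emph{defective} otherwise. It is \emph{free} if all its neighbors are vacant. Define $\Psi\in C^{\otimes2sM}$ by
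\[
\Psi(x)=\sum_{I\text{ independent}}\ \prod_{i\in I}w_1(x_i)\prod_{i\notin I}w_0(x_i),
\]
and let $S=\supp\Psi$. The first item of Lemma~\ref{lem:block} gives three facts.
\begin{itemize}
\item[(F1)] If $x\in S$, then all its letters lie in $X_0\cup X_1\cup X_*$, and its occupied vertices form an independent set.
\item[(F2)] If $x$ has no defective vertex and its occupied vertices form an independent set, then exactly one term of the sum is nonzero. Hence $x\in S$.
\item[(F3)] If $i$ is free, then only sets $I$ that avoid the neighbors of $i$ contribute. Pairing $I\setminus\{i\}$ with $I\cup\{i\}$ shows that $\Psi(x)$ equals $w(x_i)$ times a quantity that does not depend on $x_i$.
\end{itemize}

\noindent\textbf{Moves.} For any point $x$, let $F_L(x)$ and $F_R(x)$ be the sets of free vacant vertices in $L$ and in $R$. Define
\[
B^+(x)=F_L(x)\cup\{\text{free occupied vertices of }R\},\qquad
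B^-(x)=F_R(x)\cup\{\text{free occupied vertices of }L\}.
\]
These two sets are disjoint, and each is an independent set. A \emph{$+$move} from $x$ selects a subset $J\subseteq B^+(x)$, writes letters from $X_1$ on its vacant vertices, and writes letters from $X_0$ on its occupied vertices. Its \emph{weight} is $\theta^{|J|}$, where $\theta=t/|X_0|$. A \emph{$-$move} is defined in the same way from $B^-(x)$.

The vertices of $J$ remain free during a move. Hence the reverse of a $+$move is a $-$move of the same weight, and vice versa. By (F3), a move from a point of $S$ ends in $S$.

Put $\rho_i=\lambda$ if $i$ is vacant and $\rho_i=1$ if $i$ is occupied. The total weight of the $\pm$moves from $x$ is
\[
\Pi^\pm(x)=\prod_{i\in B^\pm(x)}(1+t\rho_i).
\]
A \emph{random} $\pm$move is chosen with probability proportional to its weight. Equivalently, each $i\in B^\pm(x)$ is selected independently with probability $t\rho_i/(1+t\rho_i)$, and the new letters are uniform. Let
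\[
\Phi^\pm(x)=\frac1t\ln\Pi^\pm(x),\qquad D(x)=\Phi^+(x)-\Phi^-(x).
\]
A vertex $i\in B^\pm(x)$ contributes between $(1-t)\rho_i$ and $\rho_i$ to $\Phi^\pm(x)$. Changing one letter therefore changes each of $\Phi^+,\Phi^-$ by at most $\Delta+1$, and changes $D$ by at most $\Lambda:=2(\Delta+1)$.

\medskip
\noindent\textbf{The Cut.} Let $a(x)K$ and $b(x)K$ be the numbers of occupied vertices in $L$ and in $R$. Call $x$ \emph{positive} if
\[
\big(\max\{a(x),b(x)\}\le6\text{ and }D(x)>0\big)\quad\text{or}\quad\big(\max\{a(x),b(x)\}>6\text{ and }a(x)>b(x)\big).
\]
Let $f(x)=\Psi(x)$ if $x$ is positive, and $f(x)=0$ otherwise. Let $Z$ be the set of $x\in S$ for which some $x'\in S$ differs from $x$ in one letter and exactly one of $x,x'$ is positive. On a line that avoids $Z$, the word $f$ equals either $\Psi$ or zero. So $Z$ is a blocking set for $f$.

Call $x$ \emph{tame} if it has at most $\eta K/(\Delta+1)$ defective vertices. The \emph{neck} is
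\[
\Neck=\{x\in S\mid x\text{ is tame},\ a(x)\le5,\ b(x)\le5,\ |D(x)|\le\Lambda\}.
\]
We show that $Z$ is not much larger than $\Neck$, while the number of places where $f$ differs from any codeword is exponentially larger than $|\Neck|$.

\subsection{The Size of the Cut}

Let $x\in S$ be tame, with $a=a(x)\le10$ and $b=b(x)\le10$. At most $\eta K$ vertices are defective or have a defective neighbor, and at most $\eta M$ vertices on each side are occupied. The first item of Claim~\ref{claim:graph} gives
\begin{equation}\label{eq:free}
|F_L(x)|=(e^{-b}\pm3\eta)M,\qquad|F_R(x)|=(e^{-a}\pm3\eta)M .
\end{equation}
By (F1), all but $\eta K$ of the occupied vertices are free. Since $t\le\eta$, we obtain
\begin{equation}\label{eq:D}
D(x)=\big(\psi(b)-\psi(a)\pm O(\eta)\big)K,\qquad\text{where }\psi(y)=500e^{-y}+y .
\end{equation}
On $[0,6.1]$ we have $\psi'\le-0.1$. So for $a,b$ in this range, $\psi(b)-\psi(a)$ has the sign of $a-b$, and has absolute value at least $0.1|a-b|$.

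\begin{lemma}\label{lem:neck}
The neck is nonempty, and $|Z|\le2|\Neck|$.
\end{lemma}

\begin{proof}
We first check that every tame $x\in Z\setminus\Neck$ satisfies
\begin{equation}\label{eq:rest}
|a-b|=O(\eta)\qquad\text{and}\qquad\max\{a,b\}>5 .
\end{equation}
Let $x'$ witness that $x\in Z$. If $\max\{a,b\}\le6$ at both points, then $|D(x)|\le\Lambda$. In this case \eqref{eq:D} gives the first assertion, and $x\notin\Neck$ gives the second. If $\max\{a,b\}>6$ at both points, then $|a-b|\le1/K$. In the remaining case, $\max\{a,b\}$ is within $1/K$ of $6$. If $|a-b|$ exceeded a large enough multiple of $\eta$, then by \eqref{eq:D} the numbers $D(x)$, $D(x')$, $a(x)-b(x)$ and $a(x')-b(x')$ would be nonzero and have the same sign. This contradicts the choice of $x'$, and proves \eqref{eq:rest}.

Define the \emph{mass} of a set of points to be its size divided by $|X_0|^{2M}$. Let $W(j,j')$ be $\lambda^{j+j'}$ times the number of independent sets with $j$ vertices in $L$ and $j'$ vertices in $R$. Let
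\[
h(y)=2y\ln(500e/y)-y^2 .
\]
The derivative $h'(y)=2(\ln(500/y)-y)$ is strictly decreasing, and it vanishes at some $y_*\in(4,5)$. Thus $h(y_*)>h(5)$, and $h$ decreases on $[5,\infty)$. We also note that $h(5)>31$.

\paragraph{Upper bound on $Z\setminus\Neck$.}
The points of $S$ that are not tame have mass at most $3^{2M}\tau^{\eta K/(\Delta+1)}\le1$. By (F1), the points of $S$ with $j=aK$ and $j'=bK$ occupied vertices on the two sides have mass at most $(1+\tau)^{2M}W(j,j')\le e^{2\eta K}W(j,j')$. By Claim~\ref{claim:graph}, applied to a subset of size $\lfloor10K\rfloor$ when $a>10$,
\[
W(j,j')\le\frac{(500K)^j}{j!}\cdot\frac{\big(500K(e^{-\min\{a,10\}}+2\eta)\big)^{j'}}{j'!}.
\]
Assume \eqref{eq:rest}. If $a\le10$, then $j!\ge(j/e)^j$ gives
\[
\ln W(j,j')\le(h(a)+O(\eta))K\le(h(5)+O(\eta))K .
\]
If $a>10$, we use $y^j/j!\le e^{\beta y}\beta^{-j}$, with $\beta=e^{-5}$ in the first factor and $\beta=e^5$ in the second. This gives $\ln W(j,j')\le(1000e^{-5}+O(\eta))K\le h(5)K$. There are at most $(M+1)^2\le e^{\eta K}$ pairs $(j,j')$. So $Z\setminus\Neck$ has mass at most $\exp((h(5)+O(\eta))K)$.

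\paragraph{Lower bound on $\Neck$.}
Let $j=\lfloor y_*K\rfloor$, and note that $j\le\eta M$. By Claim~\ref{claim:graph} and Stirling's formula,
\[
W(j,j)\ge\frac{\big(500K(1-\eta)\big)^j}{j!}\cdot\frac{\big(500K(e^{-y_*}-2\eta)\big)^j}{j!}\ge\exp\big((h(y_*)-O(\eta))K\big).
\]
For points without defective vertices, $D$ depends only on the set of occupied vertices. Let $I$ be an independent set counted by $W(j,j)$, and let $j_0=\lceil A_1\eta K\rceil$ for a large numerical constant $A_1$. By \eqref{eq:D}, deleting $j_0$ vertices of $I\cap L$ makes $D$ negative, and deleting $j_0$ vertices of $I\cap R$ makes it positive. Passing from the first set to the second through $I$, one vertex at a time, we find $I'\subseteq I$ with $|I\setminus I'|\le j_0$ and $|D(I')|\le\Lambda$.

By (F2), the points with occupied set $I'$ and no defective vertex lie in $\Neck$. Their mass is $\lambda^{|I'|}$. For a fixed $I'$, the sum of $\lambda^{|I|}$ over the sets $I$ that lead to it is at most
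\[
\lambda^{|I'|}\sum_{i\le j_0}\frac{(1000K)^i}{i!}\le\lambda^{|I'|}\left(\frac{1000eK}{j_0}\right)^{j_0}\le\lambda^{|I'|}\exp\big(O(\eta\ln(1/\eta))K\big).
\]
So $\Neck$ has mass at least $\exp((h(y_*)-O(\eta\ln(1/\eta)))K)$. For small $\eta$ this exceeds the mass of $Z\setminus\Neck$.
\end{proof}

\subsection{The Distance from the Code}

The next lemma says that a random move from the neck ends on the intended side of the cut, at a point from which the reverse moves have small total weight.

\begin{lemma}\label{lem:drift}
Let $x\in\Neck$, and let $x^+$ and $x^-$ be obtained from $x$ by a random $+$move and a random $-$move. Each of the following events has probability at least $3/4$:
\begin{enumerate}
\item $x^+$ is positive, and $\Pi^-(x^+)\le e^{-6t^2K}\,\Pi^+(x)$.
\item $x^-$ is not positive, and $\Pi^+(x^-)\le e^{-6t^2K}\,\Pi^-(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_L\subseteq L$ and $J_R\subseteq R$ be the sets of vertices selected by the $+$move. Let $T$ be the number of vertices of $F_R(x)$ that have a neighbor in $J_L$. These $T$ vertices leave $B^-$.

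Only selected vertices can enter $B^-$. Indeed, no vertex of $L$ becomes vacant, so no vertex of $R$ becomes free; and by (F1), an occupied vertex of $L$ has no neighbor in $J_R$. Also, only selected vertices leave $B^+$, because $B^+(x)$ is an independent set. Hence
\begin{equation}\label{eq:change}
\begin{aligned}
\Phi^-(x^+)&\le\Phi^-(x)+|J_L|+\lambda|J_R|-(1-t)\lambda T,\\
\Phi^+(x^+)&\ge\Phi^+(x)-\lambda|J_L|-|J_R| .
\end{aligned}
\end{equation}

Put $y_a=500e^{-a(x)}$ and $y_b=500e^{-b(x)}$. Both lie in $[3.36,500]$, so $y_b(y_a-1)\ge7.9$. By \eqref{eq:free},
\[
\E|J_L|\le(y_b+O(\eta))tK,\qquad\E|J_R|\le5tK .
\]
A vertex with $d\le\Delta$ neighbors in $F_L(x)$ has a neighbor in $J_L$ with probability $1-(1+t\lambda)^{-d}\ge dt\lambda/(1+500t)$. By \eqref{eq:free} and the second item of Claim~\ref{claim:graph},
\[
(1-t)\lambda\,\E T\ge\frac{(1-t)\,t\lambda^2}{1+500t}\cdot e(F_L(x),F_R(x))\ge(y_ay_b-O(\eta))tK,
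\]
where we used $\lambda^2\Delta M=500^2K$.

Each of $|J_L|$, $|J_R|$ and $T$ is a function of at most $2M$ independent bits of mean at most $t$, and it changes by at most $\Delta$ when one bit is flipped. By the Efron--Stein inequality its variance is at most $2\Delta^2Mt=2\Delta^3tK$. By Chebyshev's inequality and \eqref{eq:large}, with probability at least $3/4$ all three are within $0.1tK$ of their expectations. In that case \eqref{eq:change} gives
\[
\Phi^-(x^+)\le\Phi^-(x)-7tK,\qquad\Phi^+(x^+)\ge\Phi^+(x)-6tK .
\]
Since $|D(x)|\le\Lambda<tK$, it follows that $D(x^+)>0$ and $\Phi^-(x^+)\le\Phi^+(x)-6tK$. Moreover, $a(x^+)\le5+O(t)\le6$ and $b(x^+)\le5$. This proves the first item. Exchanging $L$ and $R$ proves the second, with $D(x^-)<0$.
\end{proof}

\begin{lemma}\label{lem:far}
Every codeword differs from $f$ in at least $\frac14e^{6t^2K}|\Neck|$ points.
\end{lemma}

\begin{proof}
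Pick $x\in\Neck$ uniformly. Make a random $+$move and, independently, a random $-$move from $x$. Let $J^+,J^-$ be the selected sets, and let $x^+,x^-$ be the resulting points. Let $\Good$ be the event that both conclusions of Lemma~\ref{lem:drift} hold, so $\Pr[\Good]\ge1/2$. For each $i\in J^+\cup J^-$, draw independently the set $O_i$ from Lemma~\ref{lem:block} that links the old and the new letter at $i$.

A \emph{probe} is a point $z$ of the following form. Choose $I^+\subseteq J^+$, and partition $J^-\setminus\Gamma(I^+)$ into two sets $I^-$ and $J'$. With $I=I^+\cup I^-$, require that
\[
z_i\in O_i\ \text{ for }i\in I,\qquad z_i=x^-_i\ \text{ for }i\in J',\qquad z_i=x_i\ \text{ for all other }i .
\]
Let $\Probes$ be the set of all probes. The only probe with $I=\emptyset$ is $x^-$.

\paragraph{Step 1: A codeword that vanishes on $\Probes$ vanishes at $x^+$.}
Fix $I^+$ and letters from the sets $O_i$ on it, and let $y$ be the point $x$ with these letters substituted. The probes with this choice agree with $y$ outside $J^-\setminus\Gamma(I^+)$, and on that set they range over $\prod_i(\{x_i^-\}\cup O_i)$. By the third item of Claim~\ref{claim:link}, the codeword vanishes at $y$. The points $y$ agree with $x^+$ outside $J^+$, and on $J^+$ they range over $\prod_i(\{x_i\}\cup O_i)$. By the same item, the codeword vanishes at $x^+$.

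\paragraph{Step 2: A probe determines its set $I$.}
We claim that
\begin{equation}\label{eq:recognize}
I=\{i\mid i\text{ is free in }z\text{ and }w(z_i)=0\}\qquad\text{and}\qquad J'\subseteq B^+(z).
\end{equation}
The set $I\cup J'$ on which $z$ differs from $x$ is independent, because $J^+$ and $J^-$ are independent sets and the neighbors of $I^+$ were removed from $J^-$. Its vertices are free in $x$, so they remain free in $z$. We have $w(z_i)=0$ on $I$. On $J'$ the vertices have switched between vacant and occupied, so $w(z_i)\ne0$ there and $J'\subseteq B^+(z)$.

Now consider a vertex $i\notin I\cup J'$ with $w(z_i)=w(x_i)=0$. Since $\Psi(x)\ne0$, (F3) shows that $i$ is not free in $x$. It is defective, so none of its neighbors is free in $x$, and none of them was changed. Hence $i$ is not free in $z$. This proves \eqref{eq:recognize}.

By (F3), $\Psi$ vanishes at every probe with $I\neq\emptyset$. On the event $\Good$ we therefore have $f=0$ on all of $\Probes$, whereas $f(x^+)=\Psi(x^+)\ne0$. By Step~1,
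\begin{equation}\label{eq:hit}
\text{on }\Good,\text{ every codeword differs from $f$ at some point of }\Probes\cup\{x^+\}.
\end{equation}

\paragraph{Step 3: No point is used often.}
Fix a point $z$. We show that
\begin{equation}\label{eq:spread}
\Pr[\Good\text{ and }x^+=z]\le\frac{e^{-6t^2K}}{|\Neck|},\qquad\Pr[\Good\text{ and }z\in\Probes]\le\frac{e^{-6t^2K}}{|\Neck|}.
\end{equation}
Suppose that $x$ contributes to the first probability. Then $x$ is obtained from $z$ by a $-$move on some set $J$, and $\Pi^+(x)\ge e^{6t^2K}\Pi^-(z)$. Its contribution is at most
\[
\frac1{|\Neck|}\cdot\frac{\theta^{|J|}}{\Pi^+(x)}\le\frac{e^{-6t^2K}}{|\Neck|}\cdot\frac{\theta^{|J|}}{\Pi^-(z)} .
\]
Summing over all $-$moves from $z$ gives the first bound.

For the second bound, $z$ determines $I$ by \eqref{eq:recognize}. Fix one of the $2^{|I|}$ partitions $I=I^+\cup I^-$. For each $i\in I$, the partition and the side of $i$ determine whether $x_i$ lies in $X_0$ or in $X_1$. By \eqref{eq:recognize}, a contributing point $x$ is specified by a $+$move from $z$, on some set $J'$, together with the letters $(x_i)_{i\in I}$. Given such an $x$, the following independent events must all occur.
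\begin{itemize}
\item For each $i\in I$, the vertex $i$ is selected and $z_i\in O_i$. Call the probability of this event $\pi_i(x_i)$. A given new letter is written at $i$ with probability at most $\theta$. So the third item of Lemma~\ref{lem:block} gives
\[
\sum_{x_i}\pi_i(x_i)\le\theta\,|X_0||X_1|\cdot\frac\kappa{|X_0|}\le t\kappa .
\]
\item Within $B^-(x)\setminus(I\cup\Gamma(I^+))$, the $-$move selects exactly $J'$ and writes the letters of $z$ there. As $|I\cup\Gamma(I^+)|\le(\Delta+1)|I|$, this has probability at most $e^{t(\Delta+1)|I|}\,\theta^{|J'|}/\Pi^-(x)$.
\end{itemize}
When these events occur, $z$ and $x^-$ agree outside $I\cup\Gamma(I^+)$. So if they can occur together with $\Good$, then
\[
\Pi^+(z)\le e^{t(\Delta+1)^2|I|}\,\Pi^+(x^-)\le e^{t(\Delta+1)^2|I|}\,e^{-6t^2K}\,\Pi^-(x).
\]
We use this inequality to replace $\Pi^-(x)$ by $\Pi^+(z)$. We then sum over the letters on $I$, the $+$moves from $z$, and the partitions of $I$. The weights $\theta^{|J'|}$ of the $+$moves sum to $\Pi^+(z)$, and we obtain
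\[
\Pr[\Good\text{ and }z\in\Probes]\le\frac{e^{-6t^2K}}{|\Neck|}\cdot\left(2t\kappa\, e^{2t(\Delta+1)^2}\right)^{|I|}.
\]
By the choice of $t$, the expression in parentheses is at most $2e/6<1$. This proves \eqref{eq:spread}.

Finally, let $E$ be the set on which $f$ differs from a given codeword. By \eqref{eq:hit} and \eqref{eq:spread},
\[
\frac12\le\Pr[\Good]\le\frac{2|E|\,e^{-6t^2K}}{|\Neck|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:neck} and~\ref{lem:far} and by \eqref{eq:large}, the word $f$ is not a codeword, and
\[
\mu(Z)\le8e^{-6t^2K}\dist(f)\le e^{-\gamma m}\dist(f).
\]
This word has $2sM\le m$ coordinates. We tensor it with a nonzero codeword on the remaining ones, which preserves the inequality by Claim~\ref{claim:blocking}.
\end{proof}

\section{Arbitrary Testers}\label{sec:general}

The following statement implies the second part of Theorem~\ref{thm:dichotomy}, since a test with soundness $1/2$ would distinguish the two distributions with advantage at least $\varepsilon/2$.

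\begin{theorem}\label{thm:general}
Let $C\subseteq\F_q^n$ be a linear code that is not split and has no identically zero coordinate. There is $c_C>0$ such that the following holds for all large $m$. For some $\varepsilon>0$, there is a distribution on words at distance exactly $\varepsilon$ from $\Cm$ that no algorithm making at most $e^{c_Cm}$ queries distinguishes from a uniformly random codeword with advantage greater than $e^{-c_Cm}\varepsilon$.
\end{theorem}

A general tester may concentrate its queries on the blocking set, and it may check constraints that are not supported on lines. We handle these two possibilities in turn.

\begin{lemma}\label{lem:hide}
For $C$ as in Theorem~\ref{thm:general} there is $\gamma'>0$ such that the following holds for all large $m$. For some $\varepsilon>0$, there are a random word $f$ with $\dist(f)=\varepsilon$ and a random blocking set $Z$ for $f$, such that $\Pr[x\in Z]\le e^{-\gamma'm}\varepsilon$ for every $x\in[n]^m$.
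\end{lemma}

\begin{proof}
Write $|y|$ for the size of the support of $y\in C$, and let
\[
\chi=\bigotimes_{y\in C\setminus\{0\}}y^{\otimes|y|}\in C^{\otimes d},\qquad\text{where }d=\sum_{y\in C}|y| .
\]
Let $\gamma$ be as in Theorem~\ref{thm:main}. Every large $m$ can be written as $m=m_0+dm_1$ with $n^3/\gamma\le m_1/m_0\le2n^3/\gamma$. Take $f_0,Z_0$ from Theorem~\ref{thm:main} in dimension $m_0$. Put
\[
f_1=f_0\otimes\chi^{\otimes m_1},\qquad Z_1=Z_0\times(\supp\chi)^{m_1},\qquad\varepsilon=\dist(f_1).
\]
By Claim~\ref{claim:blocking}, $\varepsilon>0$, the set $Z_1$ is a blocking set for $f_1$, and $\mu(Z_1)\le e^{-\gamma m_0}\varepsilon$.

Partition $[n]$ into \emph{classes}, where $i$ and $j$ are in the same class if the functionals $y\mapsto y(i)$ and $y\mapsto y(j)$ on $C$ are proportional. We claim that every distribution $\nu$ on $[n]$ that is constant on each class satisfies
\begin{equation}\label{eq:nu}
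\nu^{\otimes m}(Z_1)\le e^{-\gamma m_0/2}\varepsilon .
\end{equation}
Let $\xi=\nu-\mu$ and $\zeta=\max_i|\xi(i)|$. For uniform $y\in C$, the events that $y$ is nonzero on a class have probability $1-1/q$, and they are pairwise independent. Also $|C|\ge q^2$, as $C$ is not split. Since $\xi([n])=0$, we get
\[
\sum_{y\in C}\xi(\supp y)=0,\qquad\sum_{y\in C}\xi(\supp y)^2=|C|\cdot\frac{q-1}{q^2}\sum_{\text{classes }P}\xi(P)^2\ge\zeta^2 .
\]
For $y\ne0$ let $r_y=\nu(\supp y)/\mu(\supp y)=1+n\,\xi(\supp y)/|y|$, which lies in $[0,n]$. On this interval $\ln r\le(r-1)-(r-1)^2/(2n^2)$. Therefore
\[
\ln\frac{\nu^{\otimes d}(\supp\chi)}{\mu(\supp\chi)}=\sum_{y\ne0}|y|\ln r_y\le-\sum_{y\ne0}\frac{\xi(\supp y)^2}{2|y|}\le-\frac{\zeta^2}{2n}.
\]
We also have $\nu^{\otimes m_0}(Z_0)\le e^{n\zeta m_0}\mu(Z_0)$. Now \eqref{eq:nu} follows from
\[
n\zeta m_0-\frac{\zeta^2m_1}{2n}\le\frac{n^3m_0^2}{2m_1}\le\frac{\gamma m_0}2 .
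\]

Let $\pi$ be the random bijection of $[n]^m$ that permutes the $m$ coordinates uniformly and then applies, independently in each coordinate, a uniform permutation of $[n]$ preserving every class. For such a permutation $\sigma$ of $[n]$ there are nonzero scalars $\beta_i$ with $y(\sigma(i))=\beta_iy(i)$ for all $y\in C$. Let $f$ be $f_1\circ\pi$ divided by the product of the corresponding scalars. The map $f_1\mapsto f$ is an isometry that preserves $\Cm$ and preserves membership in $C$ along corresponding lines. So $\dist(f)=\varepsilon$, and $Z=\pi^{-1}(Z_1)$ is a blocking set for $f$.

Fix $x$. The point $\pi(x)$ is uniform on the set of points that have the same number of coordinates in each class as $x$. Let $\nu$ give each class its frequency in $x$, spread evenly over the class. Under $\nu^{\otimes m}$, the points of this set are equally likely, and by the standard bound for type classes the set has probability at least $(m+1)^{-n}$. So \eqref{eq:nu} gives $\Pr[x\in Z]\le(m+1)^ne^{-\gamma m_0/2}\varepsilon$. The lemma follows, because $m_0/m$ is bounded below in terms of $C$.
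\end{proof}

\begin{lemma}\label{lem:subcubes}
Let $j\ge0$ and $m\ge2^j$, and let $T\subseteq[n]^m$ have at most $Q$ points. There is a family of at most $(2Q)^j$ subcubes, each of dimension at most $\lceil m/2^j\rceil$, with the following property. Every word that is a codeword on each of these subcubes agrees on $T$ with a codeword of $\Cm$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ take the whole cube. For $j\ge1$, split the coordinates into parts of sizes $m_1=\lfloor m/2\rfloor$ and $m_2=\lceil m/2\rceil$, and let $T_1,T_2$ be the two projections of $T$. Apply the induction hypothesis to $T_1$ inside $[n]^{m_1}\times\{y\}$ for every $y\in T_2$, and to $T_2$ inside $\{x\}\times[n]^{m_2}$ for every $x\in T_1$. This produces at most $2Q\cdot(2Q)^{j-1}$ subcubes of the required dimension.

Suppose that $f$ is a codeword on all of them. Then the matrix $f|_{T_1\times T_2}$ has its columns in $C^{\otimes m_1}|_{T_1}$ and its rows in $C^{\otimes m_2}|_{T_2}$. It therefore lies in the tensor product of these two spaces, which is $\Cm|_{T_1\times T_2}$. This suffices, as $T\subseteq T_1\times T_2$.
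\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $f,Z$ from Lemma~\ref{lem:hide}. Fix $j\ge1$ with $2^{-j}\ln n\le\gamma'/4$, let $c_C=\gamma'/(4j)$, and let $Q\le e^{c_Cm}$. Fix a set $T$ of at most $Q$ points. If $f|_T\notin\Cm|_T$, then $Z$ meets one of the subcubes from Lemma~\ref{lem:subcubes}. Hence, for large $m$,
\[
\Pr\big[f|_T\notin\Cm|_T\big]\le(2Q)^j\,n^{\lceil m/2^j\rceil}\,e^{-\gamma'm}\varepsilon\le2^jn\,e^{-\gamma'm/2}\varepsilon\le e^{-c_Cm}\varepsilon .
\]
Our distribution is that of $f+g$, where $g\in\Cm$ is uniform and independent of $f$. Clearly $\dist(f+g)=\varepsilon$. For every $f$ with $f|_T\in\Cm|_T$, the restrictions $(f+g)|_T$ and $g|_T$ have the same distribution. So in a decision tree of depth $Q$, the input $f+g$ reaches each leaf with at least $1-e^{-c_Cm}\varepsilon$ times the probability that $g$ does. The two distributions on leaves are thus within statistical distance $e^{-c_Cm}\varepsilon$. Averaging over decision trees covers randomized algorithms.
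\end{proof}

\appendix

\section{Missing Proofs}\label{sec:missing}

\begin{proof}[Proof of Claim~\ref{claim:pair}]
The minimal codewords span $C$. Since $C$ is not split, two non-proportional minimal codewords have intersecting supports. Choose such a pair $u,v$ with $|V\setminus U|$ as small as possible. Let $C_0$ be the space of codewords supported in $U\cup V$, and let $C'$ be its restriction to $V\setminus U$. The kernel of this restriction is spanned by $u$, so it suffices to show that $\dim C'=1$.

Suppose that $\dim C'\ge2$. Write $v|_{V\setminus U}=\sum_jv_j'$, where each $v_j'$ is minimal in $C'$. No $v_j'$ has support equal to $V\setminus U$, as it would then span $C'$. Lift $v_j'$ to a word $v_j\in C_0$, subtracting a multiple of $u$ so that $v_j$ vanishes at some point of $U$.

Each $v_j$ is minimal in $C$. Indeed, let $y$ be a codeword supported in $\supp v_j$. On $V\setminus U$ it equals $\beta v_j'$ for some scalar $\beta$. Then $y-\beta v_j$ is supported on a proper subset of $U$, and hence is zero.

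By the choice of the pair $u,v$, the support of each $v_j$ is disjoint from $U$. So $v-\sum_jv_j$ is a codeword with support $U\cap V$. This is a nonempty proper subset of $V$, contradicting the minimality of $v$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:graph}]
Take the union of $\Delta$ independent uniform perfect matchings between $L$ and $R$. Fix a subset $A$ of one side, and reveal the partners of its vertices one at a time, in $\Delta|A|$ steps. Exchanging two partners in one matching changes the image of $A$ in at most one element. So the Doob martingales of the number of non-neighbors of $A$, and of the number of edges from $A$ to a fixed set $B$, have differences bounded by $1$.

For $|A|\le10K$, the expected number of non-neighbors is $M(1-|A|/M)^\Delta$. For large $\Delta$ this is within $\eta M/2$ of $Me^{-|A|/K}$. By Azuma's inequality, a deviation of $\eta M/2$ has probability at most $2e^{-\eta^2M/80}$. There are at most $2(e\Delta/10)^{10M/\Delta}$ such sets $A$. So for large $\Delta$, the first item holds with probability tending to $1$ as $M$ grows.

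Counted with multiplicity, $e(A,B)$ has expectation $\Delta|A||B|/M$. It falls short of this by $\eta\Delta M/2$ with probability at most $e^{-\eta^2\Delta M/8}$, and there are $4^M$ pairs $A,B$. Finally, the expected number of repeated edges is at most $\Delta^2$, so with probability tending to $1$ there are fewer than $\eta\Delta M/2$ of them. Merging parallel edges gives the required graph.
\end{proof}

\section{Applications of Theorem~\ref{thm:main}}\label{sec:applications}

\begin{proof}[Proof of Corollary~\ref{cor:delta}]
Let $C_0=\{000,110,101,011\}$. This code has relative distance $2/3$ and is not split. Let $\gamma_0$ be its constant in Theorem~\ref{thm:main}. Let $j\ge1$ be the largest integer with $(2/3)^j\ge\delta$, so that $\delta>(2/3)^{2j}$. Put $C=C_0^{\otimes j}$, which has relative distance $(2/3)^j$.

For $m\ge1/\gamma_0$, apply Theorem~\ref{thm:main} to $C_0^{\otimes jm}=\Cm$. A plane for $C$ is a subcube for $C_0$ with $9^j$ points, and a random plane contains every point with the same probability. By Claim~\ref{claim:blocking}, the plane test rejects $f$ with probability at most $9^je^{-\gamma_0jm}\dist(f)$. For $m$ larger than an absolute constant,
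\[
9^je^{-\gamma_0jm}\le e^{-\gamma_0jm/2}\le\delta^{\gamma_0m/2},
\]
where the last step uses $e^{-1}\le(2/3)^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RS}]
The polynomials of individual degree at most $d$ form the $m$-th tensor power of the Reed--Solomon code of length $q$, dimension $d+1$ and distance $q-d$. A basis with disjoint supports would require $(d+1)(q-d)\le q$, which fails for $1\le d\le q-2$. So Theorem~\ref{thm:axis} applies with $\gamma=c/q^{11}$. We have $\gamma m\ge cm^{1/12}\ge1$ for large $m$, and the line test has soundness at most $q\exp(-cm^{1/12})$.
\end{proof}

\section{Two Simple Positive Results}\label{sec:positive}

\subsection{Split Codes}

We prove the first part of Theorem~\ref{thm:dichotomy}. Let $C$ be split, with no identically zero coordinate. The tensor products of its basis words form a basis of $\Cm$, whose supports partition $[n]^m$ into boxes.

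\begin{center}
\fbox{\parbox{0.78\textwidth}{%
\textbf{Test $\Test$}:\par
\textbf{Input}: A word $f:[n]^m\to\F_q$.\par
\textbf{Procedure}: Pick $x\in[n]^m$ uniformly. Let $y$ be the basis word with $y(x)\ne0$, and pick $x'\in\supp y$ uniformly.\par
\textbf{Output}: Accept if and only if $f(x)/y(x)=f(x')/y(x')$.}}
\end{center}

In a given box, let $p_\beta$ be the fraction of points where $f/y=\beta$. The nearest codeword takes the plurality value, and differs from $f$ on a $1-\max_\beta p_\beta$ fraction of the box. Within this box the test rejects with probability $1-\sum_\beta p_\beta^2\ge1-\max_\beta p_\beta$. So $\Test$ has soundness $1$.

The line test has soundness at least $1/m$ for these codes. To see this, change $x$ into $x'$ one coordinate at a time. The $j$-th line used is a uniform line in direction $j$, and $\Test$ accepts whenever $f$ is a codeword on all $m$ lines.

\subsection{The Hyperplane Test}

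For every linear code $C\subseteq\F_q^n$ and every $m\ge2$, the test $\Test_{m-1}$ is $1/(2n)$-robust. Let $\varepsilon_j$ be the average relative distance of $f$ from $C^{\otimes(m-1)}$ on the hyperplanes that fix coordinate $j$. We may assume that $\varepsilon_1$ and $\varepsilon_2$ are the two smallest of these numbers. Choose a nearest codeword on each hyperplane. Let $g\in\Cm$ extend the choices on the hyperplanes $x_1=i$, where $i$ ranges over an information set of $C$.

On all but an $n\varepsilon_1$ fraction of the lines in direction $1$, the words $f$ and $g$ agree on the information set. Each such line lies in a hyperplane that fixes coordinate $2$, so $f$ belongs to $C$ on all but an $n\varepsilon_2$ fraction of them. When both conditions hold, $f=g$ on the line. Hence $\dist(f)\le n(\varepsilon_1+\varepsilon_2)\le2n\cdot\frac1m\sum_j\varepsilon_j$.

\end{document}
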